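\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\rk}{\op{rank}}
\newcommand{\ad}{\op{ad}}
\newcommand{\ord}{\op{ord}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\spc}{\mathrm{sp}}
\numberwithin{equation}{section}

\title[The Support Conjecture for arbitrary symmetrizers]{Monodromy bases and the Support Conjecture\\ for arbitrary symmetrizers}
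\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fei's monodromy basis of a symmetrizable Kac--Moody enveloping algebra is defined through all central reductions of an integral preprojective algebra. We show that Euler characteristics at a fixed reduction cannot replace it. For a large class of Cartan matrices, including the affine types $D_{n+1}^{(2)}$, $A_{2n-1}^{(2)}$ and $D_4^{(3)}$, the Support Conjecture of Gei\ss--Leclerc--Schr\"oer fails for every symmetrizer. For symmetric Cartan matrices we prove the conjecture for every symmetrizer and recover Lusztig's semicanonical basis. Finally, we show in all types that the monodromy basis can be computed from lattices which are general only at the first reduction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Historical background}
Let $C=(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with symmetrizer $D=\op{diag}(d_i)$. Let $U^+_\Q$ be the enveloping algebra of the positive part of its Kac--Moody algebra. When $C$ is symmetric, Lusztig's semicanonical basis of $U^+_\Q$ is dual to the generic values of convolution functions on the components of nilpotent varieties \cite{Lusztig1991,Lusztig}. Gei\ss, Leclerc and Schr\"oer (GLS) attached a generalized preprojective algebra $\Pi(C,D)$ to every pair $(C,D)$, and extended the components and the functions to it \cite{GLSI,GLSIV}. Their functions need not satisfy the Serre relations. The \emph{Support Conjecture} \cite[Conjecture~1.4]{GLSIV} predicts that the defect is invisible at general points of the maximal components. It implies the existence of a semicanonical basis \cite[Theorem~1.5]{GLSIV}, which GLS expected to be independent of $D$.

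Fei obtained a basis in every type by using traces of tame monodromy in place of Euler characteristics \cite[Theorem~B]{Fei}. His construction involves all the algebras $\Pi(C,kD)$, $k\ge1$, at once. He also disproved the Support Conjecture for
\[ C_*=\begin{pmatrix}2&-2&0\\-1&2&-1\\0&-2&2\end{pmatrix},\qquad D_*=\op{diag}(1,2,1), \]
and observed that his example disappears for the symmetrizers $kD_*$ with $k\ge2$ \cite[Theorem~C and Section~10.3]{Fei}. Shi has since identified the convolution algebra before the Serre quotient, under a condition that holds for all proper multiples of a symmetrizer \cite{Shi}.

These results leave open whether the conjecture becomes true once $D$ is large enough. In that case a basis could be defined without monodromy. For rigid locally free modules over the acyclic GLS algebras, the Euler characteristics of flag varieties are indeed independent of $k$ \cite[Corollary~1.3]{GLSII}. We show that the preprojective case is different.

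\subsection{Central length and generic values}
Write $T_\Q=\Q\langle z_i:i\in I\rangle$ and let $J_C$ be its Serre ideal, so that $U^+_\Q=T_\Q/J_C$. A word in the $z_i$ is evaluated on a $\Pi(C,D)$-module by taking the Euler characteristic of its variety of locally free flags of that type. The generic values on a maximal component $Z$ form a functional $\lambda_Z^{\spc}$ on $T_\Q$. The Support Conjecture for $(C,D)$ is equivalent to
\[ \lambda_Z^{\spc}(J_C)=0\quad\text{for all maximal components }Z. \]

The algebra $\Pi(C,kD)$ is, up to passing to the opposite algebra, the reduction modulo $t^k$ of an algebra over $\C[[t]]$. We call $k$ the \emph{central length}. Reduction identifies the maximal components at all lengths \cite[Theorem~5.5]{Fei}, and we write $\lambda_Z^{(k)}$ for the functional of the component labelled by $Z$ at length $k$. The \emph{monodromy functional} $\lambda_Z^{\mon}$ is defined by a lattice which is generic modulo every power of $t$. Its value on a word is the alternating trace of tame inertia on the cohomology of the flag variety of the generic fibre. These functionals vanish on $J_C$, and the monodromy basis is dual to them \cite[Corollary~3.2 and Theorem~6.3]{Fei}.

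\subsection{Main results}
Three distinct vertices $(i,j,l)$ form an \emph{amplifying triple} if $c_{ij}\ne0$, the integer $e=\gcd(d_i,d_j)$ is smaller than $d_i$, and one of the following holds:
\begin{enumerate}
\item[(I)] $c_{il}\ne0$ and $\gcd(d_i,d_l)=e$;
\item[(II)] $c_{il}=0$, $c_{jl}\ne0$, $e\mid d_l$ and $c_{ij}c_{ji}\ge3$.
\end{enumerate}
This property depends only on $C$. For example, $(2,1,3)$ is a triple of type (I) in $C_*$.

Let $v$ be a vertex, and let $J$ be a nonempty set of neighbours $u$ of $v$ with $d_u=d_v$. The \emph{contraction} of $v$ into $J$ is the Cartan matrix on $I\setminus\{v\}$ with
\begin{equation}\label{eq:contraction}
 c'_{uw}=c_{uw}+|c_{uv}|c_{vw},\qquad c'_{wu}=c_{wu}+|c_{uv}|c_{wv}\qquad(u\in J,\ w\notin J),
\end{equation}
and with all other entries unchanged. The remaining $d_u$ symmetrize it.

\begin{maintheorem}[Failure for every symmetrizer]\label{thm:A}
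Suppose that a matrix with an amplifying triple can be obtained from $C$ by deleting and contracting vertices. Then, for every symmetrizer $D$, there are a maximal component $Z$ and an element $f\in J_C$ with $\lambda_Z^{\spc}(f)=\pm1$. Hence the Support Conjecture fails for every symmetrizer of $C$, and there is no length $k$ for which $\lambda_Z^{(k)}=\lambda_Z^{\mon}$ for all $Z$.

The hypothesis holds if $C$ has a connected principal submatrix of either of the following kinds:
\begin{enumerate}
\item[(a)] affine type $D_{n+1}^{(2)}$ with $n\ge2$, $A_{2n-1}^{(2)}$ with $n\ge3$, or $D_4^{(3)}$;
\item[(b)] a matrix whose symmetrizer takes exactly two values $d<d'$, where $d'\ne2d$ and $d$ occurs at least twice.
\end{enumerate}
\end{maintheorem}

For $(C_*,kD_*)$ the counterexample has rank $(2k+1,2k+1,2k)$; see Example~\ref{ex:affine}. In the symmetric case the symmetrizer is again irrelevant, but the answer is the opposite one.

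\begin{maintheorem}[The symmetric case]\label{thm:B}
Let $C$ be symmetric and connected, and let $D$ be the identity matrix. Then $\lambda_Z^{(k)}=\lambda_Z^{(1)}$ on $T_\Q$ for all $Z$ and all $k\ge1$. Consequently, the Support Conjecture holds for every symmetrizer of $C$, and the resulting semicanonical basis is always that of Lusztig.
\end{maintheorem}

Theorem~\ref{thm:A} shows that the evaluation in \cite[Theorem~B]{Fei} cannot be carried out at a fixed finite length. Its genericity hypothesis, however, can be reduced to length one. For each $Z$, \cite[Proposition~5.3]{Fei} provides an open subscheme $\ms X_Z$ of an affine space over $\C[[t]]$, with a universal lattice, whose special fibre is a dense locally closed subset of $Z$.

\begin{maintheorem}[Genericity at length one]\label{thm:C}
For arbitrary $(C,D)$ and $Z$, the special fibre of $\ms X_Z$ has a dense open subset $X^\circ$ with the following property. For every point of $\ms X_Z(\C[[t]])$ which reduces to a point of $X^\circ$, the monodromy traces of the corresponding lattice are the values of $\lambda_Z^{\mon}$.
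\end{maintheorem}

We do not obtain a classification of all pairs $(C,D)$ satisfying the conjecture. Our results do not decide the nonsymmetric matrices of rank two or of finite type, nor affine types such as $C_n^{(1)}$ and $G_2^{(1)}$.

\subsection{Proof and organization}
A counterexample for large $D$ must detect a high power of the loop $x_i$. We produce this power one factor at a time. Our generic modules carry a distinguished vector $\eta$ and have long chains of small submodules, called steps. Each step makes $\eta$ divisible by at most one more power of $x_i$, and the steps which do so form a set of Euler characteristic one. After $d_i$ such steps the vector vanishes for the sole reason that $x_i^{d_i}=0$. A Serre element placed at the last step detects exactly these chains. The resulting defect is of the same kind as in Fei's example, where the loop has square zero.

Section~\ref{sec:setup} fixes notation. Sections~\ref{sec:admissible} and~\ref{sec:evaluation} construct the modules and evaluate the Serre element, and Section~\ref{sec:contraction} completes the proof of Theorem~\ref{thm:A}. Sections~\ref{sec:symmetric} and~\ref{sec:lengthone} prove Theorems~\ref{thm:B} and~\ref{thm:C}, by means of contact loci and Abhyankar's lemma respectively.

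\section{Modules, flags and top extensions}\label{sec:setup}
We follow the conventions of \cite[Section~1]{Fei}: modules are right modules over $\Pi=\Pi(C,D)^{\mathrm{op}}$, paths are read from left to right, and flags are ascending.

\subsection{The algebra}
Put $H_v=\C[x_v]/(x_v^{d_v})$. For adjacent vertices let $g_{uv}=\gcd(|c_{uv}|,|c_{vu}|)$ and $e_{uv}=\gcd(d_u,d_v)$. The ring $H_{uv}=\C[z]/(z^{e_{uv}})$ embeds in $H_u$ by $z\mapsto x_u^{d_u/e_{uv}}$, and likewise in $H_v$. The arrows $a_{uv}^{(c)}:u\to v$, for $1\le c\le g_{uv}$, generate the bimodule
\[ \mc B_{uv}=(H_u\otimes_{H_{uv}}H_v)^{g_{uv}}. \]
It is free of rank $|c_{uv}|$ on the left and of rank $|c_{vu}|$ on the right. The moment relation at $v$ is $\sum_u\epsilon_{vu}\rho_{vu}=0$, where
\[ \rho_{vu}=\sum_c\ \sum_{r+r'=d_v/e_{uv}-1}x_v^{r}a_{vu}^{(c)}a_{uv}^{(c)}x_v^{r'}. \]
The element $\rho_{vu}$ commutes with $H_v$. The signs $\epsilon_{vu}=-\epsilon_{uv}$ may be changed by rescaling arrows.

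For a locally free module $M$ there are identifications
\[ W_v(M)=\bigoplus_uM_u\otimes_{H_u}\mc B_{uv}\cong\bigoplus_u\Hom_{H_u}(\mc B_{vu},M_u), \]
which hold summand by summand and are functorial in the $M_u$. The arrows give an incoming map $A_v:W_v(M)\to M_v$ and an outgoing map $B_v:M_v\to W_v(M)$. The moment relation is $A_vB_v=0$; see \cite[Section~5]{GLSI} and \cite[Section~1.3]{Fei}. We will often use that $\C[x]/(x^n)$ is local and self-injective. In particular, free submodules of free modules are direct summands.

\subsection{Flags}
Let $E_v$ be the free $H_v$-module of rank one supported at $v$. For a word $w=z_{v_1}\cdots z_{v_r}$, the number $w(M)$ is the compactly supported Euler characteristic $\chi$ of the set of ascending flags in $M$ with quotients $E_{v_1},\dots,E_{v_r}$. We extend this linearly to $T_\Q$. A divided power $z_v^{(r)}=z_v^r/r!$ corresponds to a single quotient $E_v^r$.

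We use two standard properties of $\chi$. It is multiplicative for maps whose fibres have constant Euler characteristic, and it is unchanged on passing to the fixed points of a torus.

\subsection{Maximal families}
On fixed free vertex modules of rank $\mathbf r$, the set of modules admitting such a flag, the \emph{$E$-filtered} modules, has dimension at most
\[ N_d(\mathbf r)=\sum_vd_vr_v^2-\tfrac12\mathbf r^{\mathsf T}DC\mathbf r. \]
The maximal components are those of this dimension, and their number is $\dim U^+_{\Q,\mathbf r}$ \cite[Theorems~1.1 and~1.2]{GLSIV}. By a \emph{maximal family} we mean an irreducible constructible set of $E$-filtered modules which has dimension $N_d(\mathbf r)$ and is stable under changes of vertex bases. Its closure is a maximal component.

The next lemma is the bundle construction of \cite[Section~3]{GLSIV}, in the form used in \cite[Lemma~5.1]{Fei}.

\begin{lemma}\label{lem:top}
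Let $\mc U$ be a maximal family of rank $\mathbf r$ on which $A_v$ is surjective. The modules with a submodule $U\in\mc U$ and quotient $E_v^m$ form a maximal family. Once $U$ and a complement to $U_v$ are fixed, such a module is determined by the restriction $\psi$ of $B_v$ to the complement, which is an arbitrary element of $\Hom_{H_v}(H_v^m,\ker A_v(U))$.
\end{lemma}
\begin{proof}
The only new relation is $A_v(U)\psi=0$. The submodule $U$ is recovered from the extension, since $U_v$ is the image of the incoming map. Let $w$ be the rank of $W_v(U)$. The choice of $U_v$ contributes $d_vmr_v$ to the dimension, and that of $\psi$ contributes $d_vm(w-r_v)$. Their sum $d_vmw$ equals $N_d(\mathbf r+m\alpha_v)-N_d(\mathbf r)$. Both choices range over irreducible varieties.
\end{proof}

\section{Admissible representations}\label{sec:admissible}
In this section and the next, $I=\{i,j,l\}$, the triple $(i,j,l)$ is amplifying, and $D$ is any symmetrizer. Put
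\[ n=d_i,\quad x=x_i,\quad g=g_{ij},\quad q=d_i/e\ge2,\quad p=d_j/e,\quad p'=d_l/e. \]
Then $|c_{ij}|=gp$ and $|c_{ji}|=gq$. The element $s=x^q=x_j^p=x_l^{p'}$ commutes with all arrows and generates a copy of $S=\C[s]/(s^e)$ in each vertex ring. A bar denotes reduction modulo $s$.

\subsection{The bimodule of paths}
The paths $i\to l$ in case (I), and $i\to j\to l$ in case (II), span a bimodule $H_i\otimes_S\mc L$, where
\[ \mc L=H_l^{g_{il}}\ \text{ in case (I)},\qquad \mc L=\mc B_{jl}^{\,g}\ \text{ in case (II)}. \]
Let $h$ be the rank of the free $H_l$-module $\mc L$. Since $\mc B_{ji}=H_j^g\otimes_SH_i$, composing these paths with the arrows $j\to i$ gives
\[ \mc B_{ji}\otimes_S\mc L=\mc K_0\oplus\cdots\oplus\mc K_{q-1},\qquad \mc K_u=H_j^g\,x^u\otimes_S\mc L. \]
In case (II) the subbimodule $\rho_{ji}\mc B_{jl}$ lies in $\mc K_0$. Define
\[ \mc K=(\mc B_{ji}\otimes_S\mc L)\oplus\mc B_{jl}\ \text{ in case (I)},\qquad \mc K=(\mc B_{ji}\otimes_S\mc L)/\rho_{ji}\mc B_{jl}\ \text{ in case (II)}, \]
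where $\mc B_{jl}=0$ if $c_{jl}=0$. The element $\rho_{ji}$ is part of a basis of $H_j^g\otimes_SH_j^g$ on either side. Hence $\mc K$ is free on both sides. Let $\kappa$ be its rank over $H_l$. For an $H_j$-module $\Lambda$ we abbreviate $\Lambda\otimes_{H_j}\mc K$ to $\Lambda\otimes\mc K$.

\subsection{Representations}
For free modules $Y$ over $H_j$ and $G$ over $H_l$, put
\[ W(Y)=Y\otimes_{H_j}\mc B_{ji}=Y^g\otimes_SH_i,\qquad G^\natural=\Hom_{H_l}(H_i\otimes_S\mc L,G). \]
These are free $H_i$-modules of ranks $gp\rk Y$ and $hp'\rk G$. A \emph{representation} $V$ consists of free modules $Y,F,G$ over $H_j,H_i,H_l$, two $H_i$-linear maps
\[ A:W(Y)\to F,\qquad B:F\to G^\natural, \]
and, in case (I), an $H_l$-linear map $A':Y\otimes\mc B_{jl}\to G$. By adjunction, $BA$ corresponds to the map
\[ \Phi:W(Y)\otimes_S\mc L\to G,\qquad \Phi(w\otimes\omega)=BA(w)(1\otimes\omega). \]
In case (I) we extend $\Phi$ by $A'$. In case (II) we require that it vanish on $Y\otimes\rho_{ji}\mc B_{jl}$. In both cases we obtain a map $\Phi:Y\otimes\mc K\to G$. A \emph{subrepresentation} is a triple of free summands of $Y,F,G$ compatible with the given maps. The quotient is again a representation.

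We call $V$ \emph{$L$-admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] The maps $A$ and $B$ are surjective, and $\rk F=\rk W(Y)-1$.
\item[(A2)] Every $H_j$-submodule $\Lambda\subseteq\overline Y$ with $\dim_\C\Lambda\le L$ satisfies
\[ gp\,\dim_\C\ker\bigl(\overline\Phi:\Lambda\otimes\mc K\to\overline G\bigr)\le hp'\dim_\C\Lambda. \]
\end{enumerate}
By (A1), $\ker A$ is free of rank one. Let $\eta$ be a generator.

An admissible representation determines a $\Pi$-module $M(V)$. Put $P=H_i$ and, in case (II), $\widehat G=\Hom_{H_l}(\mc B_{jl},G)$. The vertex modules at $i,j,l$ are $P\oplus F,\ Y,\ G$ in case (I), and $P\oplus F,\ Y\oplus\widehat G,\ G$ in case (II). The nonzero arrows are
\begin{equation}\label{eq:layers}
 \text{(I)}\ \ P\to Y\to F\to G\ \text{ and }\ Y\to G,\qquad\quad \text{(II)}\ \ P\to Y\to F\to\widehat G\to G.
\end{equation}
The outgoing map on $P$ sends $1$ to $\eta\in W(Y)$, and $\widehat G\to G$ is evaluation. The other arrows are given by $A$, $B$ and $A'$; in case (II) we use $G^\natural=\Hom_{H_j}(\mc B_{ij},\widehat G)$. The moment relation at $i$ holds because $A\eta=0$. In case (II), the moment relation at $j$ is the condition imposed on $\Phi$. All other moment terms vanish.

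\begin{proposition}\label{prop:generic}
Fix $L$. For every sufficiently large integer $\mu$, there is a maximal family consisting of modules isomorphic to some $M(V)$, where $V$ is $L$-admissible and
\[ a:=\rk Y=hp'\mu+1,\qquad b:=\rk G=gp\mu. \]
\end{proposition}
\begin{proof}
We first show that a general $H_l$-linear map $\overline\Phi:\overline Y\otimes\mc K\to\overline G$ satisfies (A2). This is the usual dimension count for subrepresentations of a general representation; compare \cite{Schofield}. Fix a module $\Lambda$ over $\overline H_j$ of dimension $r\le L$, and an integer $r'$ with $gpr'>hp'r$ and $r'\le\dim\Lambda\otimes\mc K$. There are finitely many such choices up to isomorphism. The embeddings $\Lambda\to\overline Y$ depend on at most $ra$ parameters. The submodules $\mc R\subseteq\Lambda\otimes\mc K$ of dimension $r'$ depend on a number of parameters bounded independently of $\mu$. Since $\overline G$ is injective over $\overline H_l$, vanishing on the image of $\mc R$ imposes $r'b$ independent linear conditions on $\overline\Phi$. Finally,
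\[ r'b-ra=\mu(gpr'-hp'r)-r\ge\mu-L. \]
For large $\mu$, the maps violating (A2) therefore lie in a proper closed subset.

We now start from $E_l^b$ and apply Lemma~\ref{lem:top} repeatedly, each time with general $\psi$. In case (II), first add $E_j^{|c_{jl}|b}$. A general $\psi$ identifies the new vertex module with $\widehat G$. In both cases, next add $F$ of rank $gpa-1$ at $i$. Here $\psi=B$, and it is generically surjective because $gpa-1\ge hp'b$.

Then add $Y$ at $j$. In case (I), $\psi$ is an arbitrary pair $(A,A')$. In case (II), the incoming map at $j$ is onto because $B$ is. The parameter $\psi$ then consists of a map $A$ subject to the moment relation, together with an arbitrary map $Y\to\widehat G$ which describes the arrows to $l$. Replacing $Y$ by a graph in $Y\oplus\widehat G$ removes the second map and leaves $A$ unchanged.

As $B$ is surjective, the linear map $\psi\mapsto\Phi$ is onto $\Hom_{H_l}(Y\otimes\mc K,G)$. Thus (A2) holds for general $\psi$. Surjectivity of $A$ is an open condition, and it can clearly be satisfied in case (I). In case (II), start with any surjection $A_0:W(Y)\to F$. Choose $A_1$ so that the adjoint of $BA_1$ on $Y\otimes\mc K_{q-1}$ agrees, under multiplication by $x^{q-1}$, with the adjoint of $BA_0$ on $Y\otimes\mc K_0$. For $A=A_0-x^{q-1}A_1$ the map $\Phi$ vanishes on $Y\otimes\mc K_0$, so the moment relation holds. This $A$ is surjective because $q\ge2$.

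Finally, add $P$ at $i$. The incoming map is $(A,0):W(Y)\oplus G^\natural\to F$, with kernel $H_i\eta\oplus G^\natural$. For general $\psi$, the first component of $\psi(1)$ generates $H_i\eta$. Since $B$ is onto, replacing $P$ by a graph in $P\oplus F$ removes the second component. The resulting module is $M(V)$.
\end{proof}

\subsection{The order of a summand}
For the rest of this section, $V$ is $L$-admissible with $L\ge gp$. Write
\[ \overline\eta=\xi+\xi'x+\cdots\ \in\ \overline{W(Y)}=\bigoplus_{u<q}\overline Y^{\,g}x^u. \]
Since $\eta$ generates a free summand, $\xi\ne0$. Let $\Lambda_0\subseteq\overline Y$ be the submodule generated by the $g$ components of $\xi$. Put
\[ \nu=g^2p,\qquad \gamma=\kappa g-h. \]

\begin{lemma}\label{lem:order}
The components of $\xi$ form a basis of $\Lambda_0$ over $\overline H_j$. The kernel of $\overline\Phi$ on $\Lambda_0\otimes\mc K$ is $\mc R=\xi x^{q-1}\otimes\mc L$, and its image $G_0$ is free of rank $\gamma$ over $\overline H_l$. If $\Lambda\subseteq Y$ is a free summand of rank at most $g$, then
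\[ \eta\in W(\Lambda)+xW(Y)\iff\overline\Lambda=\Lambda_0,\qquad\text{and}\qquad \eta\notin W(\Lambda)+x^2W(Y). \]
\end{lemma}
\begin{proof}
We have $\overline\eta x^{q-1}=\xi x^{q-1}$ and $A\eta=0$, so $\overline\Phi$ kills $\mc R$. This submodule lies in $\Lambda_0\otimes\mc K_{q-1}=\Lambda_0^g\otimes_\C\overline{\mc L}$, which embeds in $\Lambda_0\otimes\mc K$ because $q-1\ne0$. Hence $\mc R$ is free of rank $h$, and has dimension $hp'$. Since $\dim\Lambda_0\le gp$, condition (A2) forces $\dim\Lambda_0=gp$ and shows that $\mc R$ is the whole kernel. This proves the first two assertions. The condition $\eta\in W(\Lambda)+xW(Y)$ means $\xi\in\overline\Lambda^{\,g}$, which gives the equivalence.

Suppose that $\eta\in W(\Lambda)+x^2W(Y)$. As $q\ge2$, it follows that $\xi'\in\Lambda_0^g$. Then
\[ \overline\eta x^{q-2}\otimes\mc L=(\xi x^{q-2}+\xi'x^{q-1})\otimes\mc L \]
maps into $\Lambda_0\otimes\mc K$ and is killed by $\overline\Phi$. Its image lies in $\mc R$, so $\xi x^{q-2}\otimes\mc L$ has image zero in $\Lambda_0\otimes\mc K$. This is impossible unless we are in case (II) with $q=2$.

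In that case we obtain an inclusion $\xi\otimes\overline{\mc L}\subseteq\Lambda_0\otimes\rho_{ji}\mc B_{jl}$ of subspaces of $\Lambda_0^g\otimes_\C\overline{\mc L}$. Both have dimension $g\dim\overline{\mc B}_{jl}$, so they are equal. However, if $y\in\Lambda_0$ and $\beta\in\overline{\mc B}_{jl}$ belong to bases over $\overline H_j$, then
\[ y\otimes\rho_{ji}\beta=\sum_{c=1}^g\sum_{r=0}^{p-1}(yx_j^r)_c\otimes(x_j^{p-1-r}\beta)_c \]
has tensor rank $gp$; the subscript $c$ indicates the $c$th summand. The hypothesis $c_{ij}c_{ji}=2g^2p\ge3$ gives $gp\ge2$, a contradiction.
\end{proof}

For a free summand $\Lambda$ of rank $g$, put $\ord\Lambda=1$ if $\overline\Lambda=\Lambda_0$, and $\ord\Lambda=0$ otherwise. By the lemma, the image of $\eta$ in $W(Y/\Lambda)$ is $x^{\ord\Lambda}$ times a generator of a free summand.

\subsection{Steps}
A \emph{pair} is a choice of free summands $\Lambda\subseteq Y$ and $F'\subseteq F$, of ranks $g$ and $\nu$, such that $AW(\Lambda)\subseteq F'$. A \emph{step} is a subrepresentation $(\Lambda,F',G')$ of ranks $(g,\nu,\gamma)$. The order of a pair or a step is $\ord\Lambda$.

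For a pair, $W(\Lambda)$ and $F'$ have the same rank. Thus the surjection $W(Y/\Lambda)\to F/F'$ has a free kernel of rank one. For a suitable generator $\eta'$ of this kernel, the snake lemma gives
\begin{equation}\label{eq:snake}
 \eta\longmapsto x^{\ord\Lambda}\eta',\qquad F'/AW(\Lambda)\cong H_i/(x^{\ord\Lambda}).
\end{equation}

\begin{lemma}\label{lem:quotient}
The quotient of $V$ by a step is $(L-gp)$-admissible.
\end{lemma}
\begin{proof}
Condition (A1) is immediate. The source of $\overline\Lambda\otimes\mc K\to\overline{G'}$ has dimension $hp'$ more than the target, while the kernel has dimension at most $hp'$ by (A2). So this map is onto, with kernel of dimension exactly $hp'$.

Let $\Lambda_1\subseteq\overline Y/\overline\Lambda$ be a submodule of dimension at most $L-gp$, with preimage $\Lambda_2\subseteq\overline Y$. Then $\dim\Lambda_2=\dim\Lambda_1+gp$. By the snake lemma, the kernel for $\Lambda_2$ has dimension $hp'$ more than the kernel for $\Lambda_1$ in the quotient. Hence (A2) for $\Lambda_2$ implies (A2) for $\Lambda_1$.
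\end{proof}

\begin{lemma}\label{lem:euler}
The set of pairs of order one and the set of steps of order one both have Euler characteristic one.
\end{lemma}
\begin{proof}
Fix $\Lambda$ of order one and a free summand $F^+\subseteq F$ containing $AW(\Lambda)$. The kernel of $A$ on $W(\Lambda)$ is $x^{n-1}H_i\eta$, which has dimension one. As $n\ge2$, the map $W(\Lambda)\to F^+$ has Smith factors $1,\dots,1,x$. Divide by the summand corresponding to the unit factors. A choice of $F'\subseteq F^+$ is then a free summand of rank one containing $xw$, for a fixed generator $w$ of a free summand. These are the summands congruent to $H_iw$ modulo $x^{n-1}$, and they form an affine space. The summands $\Lambda$ lifting $\Lambda_0$ also form an affine space. Taking $F^+=F$ proves the assertion about pairs.

For steps, we first choose $(\Lambda,G')$ with $\Phi(\Lambda\otimes\mc K)\subseteq G'$. We then choose $F'$ in $F^+=B^{-1}(G'^{\,\natural})$, which is a free summand because $B$ is onto. By the first paragraph, it suffices to show that the choices of $(\Lambda,G')$ have Euler characteristic one.

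By Lemma~\ref{lem:order}, the reduction of $(\Lambda,G')$ must be $(\Lambda_0,G_0)$. We lift successively from $S/s^r$ to $S/s^{r+1}$. At each stage the lifts of the two summands form a torsor under
\[ \Hom_{H_j}(\Lambda_0,\overline Y/\Lambda_0)\oplus\Hom_{H_l}(G_0,\overline G/G_0). \]
The condition on $\Phi$ is an affine-linear equation with values in $\Hom_{H_l}(\Lambda_0\otimes\mc K,\overline G/G_0)$. Its linear part is
\[ (\alpha,\beta)\longmapsto\overline\Phi\circ(\alpha\otimes1)-\beta\circ\overline\Phi. \]
We claim that this map is surjective. The second term gives all maps vanishing on $\mc R$, so it remains to realize a prescribed map $\mc R\to\overline G/G_0$ by the first term.

Identify $\mc R$ with $\overline{\mc L}$ and lift the prescribed map to $\theta:\mc L\to G$. Since $BA$ is onto $G^\natural$, there is $w\in W(Y)$ with $\Phi(wx^{q-1}\otimes\omega)=\theta(\omega)$ for all $\omega\in\mc L$. Modulo $s$ we have $wx^{q-1}=\zeta x^{q-1}$ with $\zeta\in\overline Y^{\,g}$. The components of $\xi$ are a basis of $\Lambda_0$, so we may take the map $\alpha$ sending them to the classes of the components of $\zeta$. This proves the claim. At every stage the solutions therefore form a nonempty affine space, and the lemma follows.
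\end{proof}

\section{Evaluation on the Serre ideal}\label{sec:evaluation}
Consider the element
\[ \mathsf S=\sum_{r=0}^{\nu+1}(-1)^rz_i^{(r)}z_j^{(g)}z_i^{(\nu+1-r)}. \]
It is a scalar multiple of $(\ad z_i)^{\nu+1}(z_j^g)$, and $\nu=g|c_{ij}|$. In each term of the Leibniz expansion, some factor $z_j$ is differentiated more than $|c_{ij}|$ times. Hence $\mathsf S\in J_C$.

Put $\tau_r=z_l^{(r)}$ in case (I) and $\tau_r=z_l^{(r)}z_j^{(|c_{jl}|r)}$ in case (II). For $m\ge1$, and for ranks $a>mg$ and $b\ge m\gamma$, define
\[ f_m=\bigl(\tau_\gamma\,z_i^{(\nu)}z_j^{(g)}\bigr)^{m-1}\ \tau_{b-(m-1)\gamma}\ \mathsf S\ z_i^{(gpa-m\nu-1)}z_j^{(a-mg)}\ \in\ J_C. \]

\begin{theorem}\label{thm:value}
Let $1\le m\le n$, and let $V$ be $mgp$-admissible, with $\rk Y=a$ and $\rk G=b$. Then
\[ f_m(M(V))=\begin{cases}(-1)^\nu&\text{if }m=n,\\0&\text{if }m<n.\end{cases} \]
\end{theorem}
\begin{proof}
Give the summands in the chains \eqref{eq:layers} the weights $0,1,2,\dots$ from left to right. The corresponding torus commutes with the loops and rescales each arrow, so it acts on every flag variety of $M(V)$. We may therefore count only graded flags. The graded parts of their members are free summands. In particular, each member contains $P$ or meets it trivially.

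\emph{The first $m-1$ factors.} We show by induction on $r\le m-1$ that a graded flag for the first $r$ factors $\tau_\gamma z_i^{(\nu)}z_j^{(g)}$ is the same as a chain of $r$ successive steps. Given such a chain, let $V_r$ be the quotient representation. By Lemma~\ref{lem:quotient} it is $(m-r)gp$-admissible; let $\eta_r$ generate its kernel. By \eqref{eq:snake}, the quotient module is obtained from $M(V_r)$ by changing the outgoing map on $P$ to
\[ 1\longmapsto x^{v_r}\eta_r,\qquad v_r=\text{the sum of the orders of the $r$ steps}. \]
Since $v_r\le r<n$, this vector is nonzero. We now work in this quotient and denote the spaces of $V_r$ again by $Y,F,G$.

The next factor begins with a free summand $G'\subseteq G$ of rank $\gamma$. In case (II) it is followed by a free submodule at $j$ of rank $|c_{jl}|\gamma$. This submodule has no part in $Y$. Otherwise some summand $\Lambda$ of rank one would satisfy $W(\Lambda)\subseteq H_i\eta_r$. This would force $\eta_r\in W(\Lambda)$, contrary to Lemma~\ref{lem:order}. The submodule thus lies in $\Hom_{H_l}(\mc B_{jl},G')$, and equals it by rank.

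The following submodule, at $i$, cannot contain $P$ because $x^{v_r}\eta_r\ne0$. It is a summand $F'\subseteq F$ of rank $\nu$ with $BF'\subseteq G'^{\,\natural}$. The last submodule, at $j$, lies in $Y$, since no nonzero element of $\Hom_{H_l}(\mc B_{jl},G/G')$ is killed by the arrows to $l$. It is a summand $\Lambda$ of rank $g$ for which $(\Lambda,F',G')$ is a step. Conversely, each step gives exactly one such flag. This completes the induction.

\emph{The remaining factors.} Now work with $V_{m-1}$, and put $v=v_{m-1}$. By the argument just given, $\tau_{b-(m-1)\gamma}$ takes all of $G$ and, in case (II), all of $\widehat G$. What remains is the module $P\to Y\to F$. Let $U$ be the member of the flag reached at the end of $\mathsf S$. It consists of a summand $\Lambda\subseteq Y$ of rank $g$ and a summand of rank $\nu+1$ at $i$. We fix $U$ and sum over the terms of $\mathsf S$; the choices above $U$ do not depend on the term. In the $r$th term, a flag of $U$ is a rank $r$ summand $U'\subseteq U_i$ which contains $AW(\Lambda)$ and is killed by the outgoing map.

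Suppose that $P\not\subseteq U$, so that $U_i\subseteq F$. Let $\alpha\le\nu$ be the number of nonzero Smith factors of $W(\Lambda)\to U_i$. Localizing for the diagonal torus of a Smith basis shows that the choices of $U'$ have Euler characteristic $\binom{\nu+1-\alpha}{r-\alpha}$. The alternating sum over $r$ is zero.

Suppose that $P\subseteq U$. Then $U_i=P\oplus F'$, where $(\Lambda,F')$ is a pair. The summand $U'$ cannot contain $P$, so $AW(\Lambda)\subseteq U'\subseteq F'$. By \eqref{eq:snake}, $F'/AW(\Lambda)$ has dimension at most $1<n$, which forces $U'=F'$. Only the term $r=\nu$ contributes, with value $(-1)^\nu$. The quotient by $U$ has arrows only from $j$ to $i$, so it has exactly one flag for the last two factors of $f_m$.

Finally, a pair defines such a submodule $U$ if and only if $x^v\eta_{m-1}\in W(\Lambda)$. By \eqref{eq:snake} this means
\[ v+\ord\Lambda\ge n. \]
The left side is a sum of $m$ orders, each at most one. For $m<n$ the inequality has no solution. For $m=n$ it says that all $n-1$ steps and the final pair have order one. Applying Lemma~\ref{lem:euler} at each stage, we find that these chains have Euler characteristic one.
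\end{proof}

\begin{example}\label{ex:affine}
For $(C_*,kD_*)$ and $(i,j,l)=(2,1,3)$, we have $q=\kappa=2$ and $g=h=p=p'=\nu=\gamma=1$. The map $\overline\Phi$ is a pencil of maps $\C^{\mu+1}\to\C^\mu$. A general pencil is an indecomposable preinjective Kronecker module. Its proper submodules have no preinjective summand, so (A2) holds with $L=\mu$. Since the size of $\mu$ was used only for (A2) in Proposition~\ref{prop:generic}, we may take $\mu=m=2k$. We obtain a component $Z$ of rank $(2k+1,2k+1,2k)$, and
\[ f=2f_{2k}=(z_3z_2z_1)^{2k-1}\,z_3\,(\ad z_2)^2(z_1)\,z_1\in J_{C_*}. \]
The same construction at a length $k'>k$ gives a family reducing into this one. Theorem~\ref{thm:value} now yields
\[ \lambda_Z^{(k)}(f)=-2,\qquad \lambda_Z^{(k')}(f)=0\quad\text{for all }k'>k. \]
Thus the systems $(\lambda_Z^{(k)})_Z$, for $k=1,2,\dots$, are pairwise distinct.
\end{example}

\section{Contraction of vertices}\label{sec:contraction}
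We return to arbitrary $(C,D)$. The following construction extends the edge contraction studied by Li for Hall algebras \cite{Li}, and by Li and Ren for ordinary preprojective algebras \cite{LiRen}.

\begin{proposition}\label{prop:contraction}
Let $(C',D')$ be obtained from $(C,D)$ by deleting or contracting a vertex. There is an algebra homomorphism $\iota$ between the corresponding free algebras with $\iota(J_{C'})\subseteq J_C$. For each maximal component $Z'$ for $(C',D')$, there is a maximal component $Z$ for $(C,D)$ such that $\lambda_Z^{\spc}\circ\iota=\lambda_{Z'}^{\spc}$.
\end{proposition}
\begin{proof}
For a deletion, extend modules by zero. Consider the contraction of $v$ into $J$. Below, $u$ ranges over $J$ and $w$ over the vertices outside $J\cup\{v\}$. Put $m_u=|c_{uv}|$, $\beta_u=\alpha_u+m_u\alpha_v$ and $\beta_w=\alpha_w$. These are real roots, and their Cartan integers are the entries of $C'$. Define
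\[ \iota(z_w)=z_w,\qquad \iota(z_u)=\sum_{r=0}^{m_u}(-1)^rz_v^{(r)}z_uz_v^{(m_u-r)}=\frac{(-1)^{m_u}}{m_u!}(\ad z_v)^{m_u}(z_u). \]
In the Kac--Moody algebra these are root vectors for $\beta_w$ and $\beta_u$. The difference of two distinct roots on our list has coordinates of both signs, so it is not a root. Each of the root vectors is therefore a lowest-weight vector for the $\mathfrak{sl}_2$ attached to any other. Integrability of the adjoint action gives the Serre relations of $C'$ \cite[Chapter~3]{Kac}. Thus $\iota(J_{C'})\subseteq J_C$.

Since $d_u=d_v$, formula \eqref{eq:contraction} gives $g'_{uw}=g_{uw}+m_ug_{vw}$. Let $M'$ be a locally free module for $(C',D')$. We construct $M$ by adding the vertex module $M_v=\bigoplus_u(M'_u)^{m_u}$, and take the arrows $v\to u$ to be the projections. The $m_ug_{vw}$ additional pairs of arrows between $u$ and $w$ are used as the blocks of the arrows between $v$ and $w$. All other arrows of $M'$ are kept.

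Put $\rho'=\sum_w\epsilon_{vw}\rho_{vw}$, an $H_v$-linear endomorphism of $M_v$. The moment relation at $v$ determines the arrow $a_{uv}^{(c)}$ uniquely: it is the restriction of $\epsilon_{uv}\rho'$ to the summand $(u,c)$. The contribution of $v$ to the relation at $u$ is then the sum of the diagonal blocks of $\rho'$ indexed by the $(u,c)$. This is the contribution of the additional arrows to the relation of $M'$ at $u$, if we give them the signs $\epsilon_{vw}$. Similarly, the contribution of $v$ at $w$ is the sum of those of the additional arrows. Hence $M$ is a $\Pi$-module. This construction is an exact equivalence onto the locally free modules for which $M_v\to\bigoplus_uM_u^{m_u}$ is bijective.

The image of $E_u$ has the submodule $E_u$ with quotient $E_v^{m_u}$, so $E$-filtered modules are sent to $E$-filtered modules. Changing the basis of $M_v$ increases the dimension of a family by $d_vr_v^2$. This is also the change in $N_d$, because the quadratic form is preserved. Thus $Z'$ gives a maximal family, with closure $Z$.

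Let $U\subseteq M$ be a locally free submodule whose rank is a sum of the roots $\beta_u,\beta_w$. The inclusion $U_v\subseteq\bigoplus_uU_u^{m_u}$ is an equality by rank, so $U$ comes from a submodule of $M'$. Flags of $M$ whose quotients have ranks among these roots therefore correspond to $E$-flags of $M'$. On the image of $E_u$, only the term $r=0$ of $\iota(z_u)$ is nonzero, and its value is one. Hence $\iota(f)(M)=f(M')$ for every $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:contraction}, we may assume that $I$ is an amplifying triple. Apply Proposition~\ref{prop:generic} with $L=ngp$ and $\mu$ large. By Theorem~\ref{thm:value}, the element $f_n\in J_C$ takes the value $\pm1$ on a maximal family. This proves the first assertion. Applying it to $kD$ gives a functional $\lambda_Z^{(k)}$ which does not vanish on $J_C$, and so differs from $\lambda_Z^{\mon}$.

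It remains to verify the hypothesis for (a) and (b). We call a vertex short or long according to its entry in the symmetrizer. Suppose that two distinct short vertices are the ends of an induced path with nonempty interior consisting of long vertices. Delete all other vertices, and contract interior vertices into adjacent interior vertices until one is left. This gives a triple of type (I), and covers $D_{n+1}^{(2)}$.

In type $A_{2n-1}^{(2)}$, first contract the chain of short vertices until the branch vertex is adjacent to the long vertex. Contracting the branch vertex into the two short leaves then gives $C_*$. The diagram $D_4^{(3)}$ is itself a triple of type (II).

In case (b) we have $d'/\gcd(d,d')\ge3$, so $c_{ij}c_{ji}\ge3$ whenever a long vertex $i$ is adjacent to a short vertex $j$. If such a vertex $j$ has a short neighbour $l$, then $(i,j,l)$ is of type (I) or (II), according as $c_{il}$ is nonzero or zero. Otherwise, by connectedness, no two short vertices are adjacent. A shortest path between distinct short vertices is then an induced path of the kind considered above.
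\end{proof}

\section{The symmetric case}\label{sec:symmetric}
For a smooth complex variety $X$, let $J_mX$ be the variety of its points over $\C[t]/(t^{m+1})$. We use the following theorem of Denef and Loeser \cite[Lemma~3.4]{DL}; see also \cite[Section~1]{ELM}. Let $\pi:X'\to X$ be a proper birational morphism of smooth varieties, and let $m\ge2\delta$. Then the locus in $J_mX'$ where the relative canonical divisor has order $\delta$ is a union of fibres of $J_m\pi$, and each of these fibres is isomorphic to $\A^\delta$.

The next lemma is a version in families of the calculation used in \cite{DLmon} to compute Lefschetz numbers from truncated arcs.

\begin{lemma}\label{lem:jets}
Let $X$ and $Q$ be smooth irreducible varieties, and let $\mc F\subseteq X\times Q$ be a closed subscheme. There is a dense open subset $X^\circ\subseteq X$ such that, for all $k\ge1$ and all $\phi\in J_{k-1}X^\circ$, the set
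\[ \mc F_\phi=\{\phi'\in J_{k-1}Q:(\phi,\phi')\in\mc F(\C[t]/(t^k))\} \]
has the same Euler characteristic as the fibre $\mc F_{\phi(0)}$.
\end{lemma}
\begin{proof}
We may assume that the ideal $\mc I$ of $\mc F$ is nonzero. Choose a log resolution $\pi:X'\to X\times Q$ of $\mc I$ which is an isomorphism outside $\mc F$. Write $\sum_aN_a\Delta_a$, with all $N_a\ge1$, for the divisor of the pullback of $\mc I$. The relative canonical divisor is supported on the $\Delta_a$. By generic smoothness, we can choose $X^\circ$ so that $X'$ and all intersections of the $\Delta_a$ are smooth over $X^\circ$.

Fix $\phi$ and extend it to an $m$-jet $\phi_m$, with $m$ large relative to $k$ and the resolution. For $0\le r<k$, let $C_r\subseteq\{\phi_m\}\times J_mQ$ be the locus where $\mc I$ has order $r$. Truncation of jets on $Q$ has affine spaces as fibres, so
\[ \chi(\mc F_\phi)=\chi(Q)-\sum_{r<k}\chi(C_r),\qquad \chi(C_0)=\chi(Q)-\chi(\mc F_{\phi(0)}). \]
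It suffices to show that $\chi(C_r)=0$ for $0<r<k$.

Every point of $C_r$ extends to an arc not contained in $\mc F$, and hence lifts to $J_mX'$. The preimage of $C_r$ is the finite disjoint union of the sets $C'_{\mathbf n}$ of jets over $\phi_m$ having order $n_a$ along each $\Delta_a$, where $\sum_aN_an_a=r$. By the theorem just quoted, the fibres of this preimage over $C_r$ are affine spaces. Thus $\chi(C_r)=\sum_{\mathbf n}\chi(C'_{\mathbf n})$.

Map a jet in $C'_{\mathbf n}$ to its base point. By the choice of $X^\circ$, there are \'etale coordinates at that point which include coordinates on $X$ and local equations of the $\Delta_a$ with $n_a>0$. In these coordinates the fibre is the product of an affine space with one copy of $\C^\times$ for each such $a$. Since $r>0$, there is at least one copy. Hence $\chi(C'_{\mathbf n})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
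Every symmetrizer of $C$ is a scalar matrix $kD$. A locally free module for it is a representation of the ordinary preprojective algebra over $\C[t]/(t^k)$. Let $Z$ be a component of Lusztig's nilpotent variety of rank $\mathbf r$. For a word $w$ of this degree, the flags of type $w$ form a closed subscheme of $Z\times Q$, where $Q$ is a product of flag varieties. Its points over $\C[t]/(t^k)$ are exactly the $E$-flags of type $w$ of the corresponding modules.

There are finitely many words of degree $\mathbf r$. By Lemma~\ref{lem:jets}, we can therefore choose a smooth dense open subset $Z^\circ\subseteq Z$ such that every module $M\in J_{k-1}Z^\circ$ satisfies
\[ w(M)=\lambda_Z^{(1)}(w)\quad\text{for all }w. \]
By Lusztig's theorem, the functionals $\lambda_Z^{(1)}$ vanish on $J_C$ and form a basis of the dual of $U^+_{\Q,\mathbf r}$ \cite{Lusztig1991,Lusztig}. In particular some $w(M)$ is nonzero, so $M$ is $E$-filtered.

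The variety $J_{k-1}Z^\circ$ is irreducible of dimension $k\dim Z$. Its closure is thus a maximal component at length $k$, reducing onto $Z$. Distinct $Z$ give distinct components, and the component count shows that all maximal components arise. Hence $\lambda_Z^{(k)}=\lambda_Z^{(1)}$. These functionals vanish on $J_C$, and the basis dual to them is Lusztig's for every $k$.
\end{proof}

\section{Genericity at length one}\label{sec:lengthone}
The argument here is the standard constancy of tame local monodromy along a smooth divisor.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $K=\C((t))$ and fix a prime $\ell$. For each word $w$ of the rank of $Z$, the flags of the universal representation form a projective scheme over the generic fibre of $\ms X_Z$. The higher direct images of $\Q_\ell$ are lisse on a dense open subset, which we may take to be the same for all $w$. Choose a nonzero polynomial vanishing on its complement, and scale it to have coefficients in $\C[[t]]$, not all divisible by $t$. Let $\ms U\subseteq\ms X_Z$ be the locus where this polynomial is invertible, and let $X^\circ$ be the special fibre of $\ms U$. Then $X^\circ$ is irreducible and dense in the special fibre of $\ms X_Z$, and the direct images are lisse on $\ms U_K$.

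Let $\Bbbk\supseteq\C$ be algebraically closed. Every point $\phi\in\ms X_Z(\Bbbk[[t]])$ with $\phi(0)\in X^\circ$ factors through $\ms U$. This applies to the points in the theorem. It also applies to the point used to define $\lambda_Z^{\mon}$ in \cite[Section~6.1]{Fei}, which reduces to the generic point of $X^\circ$. By proper base change, it suffices to prove the following for a lisse $\Q_\ell$-sheaf on $\ms U_K$: the trace of the tame generator $\sigma$ on its stalk at the generic fibre of $\phi$ is independent of $\phi$.

Choose a lisse $\Z_\ell$-lattice in the sheaf, and let $\mc G$ be its reduction modulo $\ell^r$. By Abhyankar's lemma and purity of the branch locus \cite[Expos\'e~X, 3.6 and~3.1]{SGA1}, there is an integer $N$ such that the pullback of $\mc G$ extends to a locally constant sheaf $\mc G'$ on the regular scheme $\ms U\otimes_{\C[[t]]}\C[[t^{1/N}]]$. The extension is unique, so it is equivariant for the Galois group of $\C((t^{1/N}))/K$. This group acts trivially on the special fibre $X^\circ$. Hence $\sigma$ induces an automorphism of $\mc G'|_{X^\circ}$, whose trace on stalks is constant because $X^\circ$ is connected.

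The pullback of $\mc G'$ along $\phi$ to $\op{Spec}\Bbbk[[t^{1/N}]]$ is constant. It identifies the stalk of $\mc G$ at the generic fibre of $\phi$ with the stalk of $\mc G'$ at $\phi(0)$, compatibly with $\sigma$. The trace is therefore independent of $\phi$ modulo $\ell^r$. Since $r$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DL} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.
\bibitem{DLmon} J.~Denef and F.~Loeser, \emph{Lefschetz numbers of iterates of the monodromy and truncated arcs}, Topology \textbf{41} (2002), 1031--1040.
\bibitem{ELM} L.~Ein, R.~Lazarsfeld and M.~Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.
\bibitem{Fei} J.~Fei, \emph{Ramified convolution and monodromy bases for symmetrizable Kac--Moody algebras}, arXiv:2610.29051.
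\bibitem{GLSI} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. \textbf{209} (2017), 61--158.
\bibitem{GLSII} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices II: Change of symmetrizers}, Int. Math. Res. Not. (2018), 2866--2898.
\bibitem{GLSIV} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices IV: Crystal graphs and semicanonical functions}, Selecta Math. \textbf{24} (2018), 3283--3348.
\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{Li} Y.~Li, \emph{Quantum groups and edge contractions}, arXiv:2308.16306.
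\bibitem{LiRen} Y.~Li and J.~Ren, \emph{Critical cohomological Hall algebra and edge contraction}, arXiv:2401.04839.
\bibitem{Lusztig1991} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.
\bibitem{Lusztig} G.~Lusztig, \emph{Semicanonical bases arising from enveloping algebras}, Adv. Math. \textbf{151} (2000), 129--139.
\bibitem{Schofield} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.
\bibitem{Shi} F.~Shi, \emph{Convolution algebras of generalized preprojective algebras and Kac--Moody positive parts}, arXiv:2611.32575.
\end{thebibliography}

\end{document}
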